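# Uniform Lipschitz estimates for parabolic double phase equations in periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded solutions of
$$\partial_tu-\operatorname{div}\big(|Du|^{p-2}Du+a(x/\varepsilon)|Du|^{q-2}Du\big)=0$$
are Lipschitz continuous in space and $\frac12$-Hölder continuous in time at all scales above $\varepsilon$, uniformly in $\varepsilon$. The exponents $1<p\le q<\infty$ are arbitrary, and the periodic coefficient $a\ge0$ is only bounded and measurable. In particular, the Lavrentiev phenomenon may occur and solutions may be discontinuous. The proof iterates a version of the Ishii–Lions method that needs ellipticity only in the direction of the flux. It also covers variable exponent and anisotropic equations.

## 1. Introduction and main results

### 1.1. Overview

We study the equation
$$\partial_tu-\operatorname{div}\big(|Du|^{p-2}Du+a(x/\varepsilon)|Du|^{q-2}Du\big)=0,\tag{1.1}$$
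where $a\geq0$ is periodic and $\varepsilon>0$ is small. We ask three questions.

- *Q1.* Do bounded solutions satisfy a Lipschitz estimate above the scale $\varepsilon$, uniformly in $\varepsilon$?
- *Q2.* Does such an estimate require a bound on $q-p$, or any continuity of $a$?
- *Q3.* Does it hold for both notions of solution that arise from the Lavrentiev phenomenon?

Zhikov introduced double phase energies in order to homogenize strongly anisotropic composites [Zhi86]. He found that smooth functions need not be dense in the energy space. There are then two natural classes of solutions, called $W$- and $H$-solutions, and two effective integrands; see [Zhi95, JKO94]. This theory is qualitative.

For fixed $\varepsilon$, regularity depends on a balance between $q-p$ and the smoothness of $a$. If $a\in C^{0,\alpha}$, bounded minimizers are regular for $q\le p+\alpha$ [CM15], and they can be discontinuous for larger gaps [ELM04]. For the parabolic equation, Hölder continuity was proved in [KMS25]. Sen and Siltakoski [SS25] used the Ishii–Lions method [IL90] to obtain Lipschitz continuity when $a$ is Lipschitz and $q\le p+1$. These estimates involve a modulus of continuity of $a(\cdot/\varepsilon)$, so they degenerate as $\varepsilon\to0$.

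Estimates uniform in $\varepsilon$ go back to Avellaneda and Lin [AL87]. They were extended to linear parabolic systems in [GS15] and to uniformly convex random functionals of quadratic growth in [AS16]. These proofs transfer the $C^{1,\alpha}$ regularity of the effective equation to the oscillating one. Already for standard $p$-growth, the effective operator need not be known to have this regularity; see the discussion in [CG23]. For elliptic equations of $p$-Laplace type, large-scale Hölder estimates are given in [WXZ19], where the Lipschitz estimate is conjectured. The work closest to ours is that of Koch and Schäffner [KS25]. They prove large-scale higher integrability estimates for degenerate and singular elliptic equations of $p$-Laplace type, and large-scale Lipschitz estimates for non-degenerate ones.

We are concerned with two features outside these results: unbalanced growth, and degenerate or singular evolution. To our knowledge, no uniform Lipschitz estimate was available in the presence of either. For (1.1), the effective integrand may grow like $|\xi|^p$ in some directions and like $|\xi|^q$ in others. Moreover, the oscillating equation has in general neither a Hölder estimate nor higher integrability of the gradient.

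### 1.2. Main results

Let $N\ge2$, $1<p\le q<\infty$ and $\Lambda\ge1$. We treat the more general equation
$$\partial_tu-\operatorname{div}A(x/\varepsilon,Du)=0,\qquad A:=D_\xi F.\tag{1.2}$$
The integrand $F(y,\xi)\geq0$ is measurable in $y$, even and $C^1$ in $\xi$, and $F(y,0)=0$. We assume the following.

- **(F1)** $F(\cdot,\xi)$ is periodic with respect to a lattice $L\mathbb Z^N$ with $\|L\|,\|L^{-1}\|\le\Lambda$, and $\Lambda^{-1}\le F(y,\xi)\le\Lambda$ for $|\xi|=1$.
- **(F2)** $F(y,\cdot)^{1/p}$ is convex.
- **(F3)** $F(y,s\xi)\le s^qF(y,\xi)$ for $s\ge1$.

By Minkowski's inequality, (F2) is preserved under sums. Hence the assumptions hold for
$$\frac{|\xi|^p}p+a(y)\frac{|\xi|^q}q,\qquad\frac{|\xi|^{p(y)}}{p(y)},\qquad\sum_{i=1}^Na_i(y)|\xi_i|^{p_i},$$
where the coefficients are bounded, measurable and periodic, $a\ge0$, $\inf a_i>0$, and all exponents lie in $[p,q]$.

Write $Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. The two notions of solution are recalled in Definition 2.1.

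**Theorem 1.1.** *Assume (F1)–(F3) and $0<\varepsilon\le1/4$. Let $u$ be a bounded $W$-solution or $H$-solution of (1.2) in $Q_1$. Then, for all $z_0\in Q_{1/2}$ and $\varepsilon\le r\le1/4$,*
$$\frac1r\operatorname*{osc}_{Q_r(z_0)}u+\frac1{|Q_r|}\int_{Q_r(z_0)}F(x/\varepsilon,Du)\,dz\le C.$$
*In particular, for almost all $(x,t),(y,s)\in Q_{1/2}$,*
$$|u(x,t)-u(y,s)|\le C\big(|x-y|+|t-s|^{1/2}+\varepsilon\big).$$
*The constant $C$ depends only on $N,p,q,\Lambda$ and an upper bound for $\operatorname{osc}_{Q_1}u$.*

Thus the answer to Q1 and Q3 is yes, and the answer to Q2 is no. When a small-scale estimate is available, we obtain a pointwise bound.

**Corollary 1.2.** *Let $1<p\le q<p+1$, let $a\ge0$ be Lipschitz and $\mathbb Z^N$-periodic, and let $0<\varepsilon\le1/4$. If $u$ is a bounded continuous $W$- or $H$-solution of (1.1) in $Q_1$, then $\|Du\|_{L^\infty(Q_{1/2})}\le C$, where $C$ depends only on $N,p,q,\|a\|_{W^{1,\infty}}$ and $\operatorname{osc}_{Q_1}u$.*

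The theorem also applies when nothing oscillates.

**Corollary 1.3.** *Let $F=F(\xi)$ satisfy (F1)–(F3). Every bounded distributional solution of $\partial_tu=\operatorname{div}DF(Du)$ with $F(Du)\in L^1_{\rm loc}$ is locally Lipschitz in space and $\frac12$-Hölder in time. This holds in particular for*
$$\partial_tu=\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big),\qquad p_1,\dots,p_N\in(1,\infty).\tag{1.3}$$

**Remark 1.4.** (i) The term $\varepsilon$ in Theorem 1.1 cannot be omitted, since bounded stationary solutions can be discontinuous [Zhi95, ELM04]. Boundedness cannot be omitted either. The integrand $\sum_{i<N}\xi_i^2+\frac12\xi_N^4$ satisfies (F1)–(F3) and has unbounded minimizers for $N\geq6$ [Gia87].

(ii) For (1.3), gradient bounds are known for equal exponents $p_i=p\ge2$ [BBLV23], and a Harnack inequality is known for exponents $p_i>2$ that are close to each other [CMV23]. For the stationary equation with $p_i\ge2$ see [BB20]. An anisotropic Ishii–Lions argument for elliptic equations appears in [BK25].

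(iii) From [SS25] we take the main mechanism: double the variables, use a slightly concave Lipschitz modulus, and let the concavity produce a strictly signed term in the direction $x-y$. We make three changes.

- The modulus is given by a Hopf–Lax formula, which makes $x-y$ parallel to the flux. Ellipticity in this one direction follows from (F2), and (F2) survives homogenization.
- We localize by an energy estimate instead of a quadratic penalty. No bound on the ellipticity ratio is then needed.
- We apply the argument once at each scale, with summable losses. This replaces the $C^{1,\alpha}$ excess decay of [AL87, AS16].

The passage from a pointwise to a weak inequality for an inf-convolution follows [JJ12]. The symmetric use of a mollifier in Lemma 4.2 is in the spirit of [Kuz76].

(iv) The proof uses that the equation is scalar and variational, and that $F$ does not depend on time. In particular, Theorem 1.1 does not cover general monotone operators, which are the setting of [KS25].

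The rest of the paper has the following plan.

- Section 2 introduces the solutions and the effective integrand.
- Section 3 shows that an approximate Lipschitz bound is stable under perturbations that are small in $L^1$.
- Section 4 proves a rate of homogenization.
- Section 5 contains the Ishii–Lions argument.
- Section 6 iterates it and proves the main results.

## 2. Preliminaries

### 2.1. Notations

- We write $z=(x,t)$ and $Q_r=Q_r(0,0)$. The symbol $D$ is the spatial gradient, $\operatorname{osc}$ is the essential oscillation, and $\langle f\rangle_E$ is the mean of $f$ over $E$.
- $Y:=L[-\frac12,\frac12)^N$ is the period cell, $q':=q/(q-1)$, and $f^*$ is the Legendre transform of $f$. By $\rho_\delta$ we denote a standard even mollifier of radius $\delta$.
- A constant is *universal* if it depends only on $N,p,q$.
- A function $f\geq0$ is *$p$-convex* if $f^{1/p}$ is convex. Sums, averages and partial infima of jointly $p$-convex functions are $p$-convex.
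- Let $d$ be a norm and $b\ge0$. A function $w$ is *$(d,b)$-Lipschitz* in $B\times I$ if
$$w(x,t)-w(y,t)\le d(x-y)+b\quad\text{for a.e. }(x,y,t)\in B\times B\times I.$$

Conditions (F2) and (F3) persist when $p$ is decreased and $q$ is increased. **We therefore assume $p\le2\le q$.**

The structure conditions imply
$$\Lambda^{-1}\min\{|\xi|^p,|\xi|^q\}\le F(y,\xi)\le\Lambda\max\{|\xi|^p,|\xi|^q\},\qquad F\le A\cdot\xi\le qF,\tag{2.1}$$
$$|A(y,\xi)\cdot\xi'|+F(y,\xi+\xi')\le C\big(F(y,\xi)+F(y,\xi')\big).\tag{2.2}$$
Since $A\cdot\xi=F(y,\xi)+F^*(y,A)$, the bounds (2.1) also give
$$|\xi|^p+|A(y,\xi)|^{q'}\le C\big(1+A(y,\xi)\cdot\xi\big).\tag{2.3}$$

### 2.2. Solutions

Let $W(Q)$ be the space of $w\in L^\infty(Q)$ that have a weak spatial gradient with $F(x/\varepsilon,Dw)\in L^1_{\rm loc}(Q)$. We say that $w_j\to w$ *in energy* if the $w_j$ are uniformly bounded, and both $w_j-w$ and $F(x/\varepsilon,Dw_j-Dw)$ tend to zero in $L^1_{\rm loc}$. Let $H(Q)\subset W(Q)$ consist of the functions that are limits in energy of smooth functions on every $Q'\Subset Q$.

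**Definition 2.1.** Let $X\in\{W,H\}$. A function $u\in X(Q)$ is an *$X$-solution* of (1.2) if
$$\int_Q-u\,\partial_t\varphi+A(x/\varepsilon,Du)\cdot D\varphi\,dz=0$$
for every compactly supported $\varphi\in X(Q)$ with $\partial_t\varphi\in L^\infty(Q)$.

We record some consequences of (2.2) and dominated convergence. Both classes are vector spaces that contain the Lipschitz functions. The classes, and convergence in energy, are stable under multiplication by and composition with smooth functions. If $w_j\to w$ in energy, then $F(x/\varepsilon,Dw_j)$ and $A(x/\varepsilon,Du)\cdot Dw_j$ converge in $L^1_{\rm loc}$.

Since $F$ does not depend on $t$, Jensen's inequality shows that the time mollifications $w^\delta$ stay in the class of $w$ and converge to $w$ in energy. It follows that a distributional solution belonging to $H(Q)$ is an $H$-solution.

If $u$ is an $X$-solution, then $r^{-1}u(rx,r^2t)$ is an $X$-solution with $\varepsilon$ replaced by $\varepsilon/r$. From now on $X$ is fixed.

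### 2.3. The effective integrand

Define
$$\bar F(\xi):=\inf_\phi\,\langle F(\cdot,\xi+D\phi)\rangle_Y.\tag{2.4}$$
The infimum is over periodic $\phi\in W^{1,1}_{\rm loc}$ of finite energy if $X=W$, and over periodic Lipschitz $\phi$ if $X=H$. The function $\bar F$ is even and $p$-convex, vanishes at $0$, and satisfies (F3). Moreover,
$$2^{-q}\Lambda^{-1}|\xi|^p\le\bar F(\xi)\le\Lambda|\xi|^q\quad\text{for }|\xi|\ge1.\tag{2.5}$$
For the lower bound, apply Jensen's inequality to $F(y,\xi)\geq2^{1-q}\Lambda^{-1}(|\xi|-\frac12)$ on the unit sphere, and then use $p$-convexity.

We say that $\bar F$ is *normalized* if $B_1\subset\{\bar F\le1\}\subset\overline B_{\sqrt N}$.

**Lemma 2.2.** *There is a universal $\Lambda_0$ such that every normalized $\bar F$ is a locally uniform limit of functions $\Psi$ with the following properties:*

1. *$\Psi$ is smooth, even, positive and $p$-convex, and $\Psi(0)<1$;*
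2. *$\Lambda_0^{-1}|\xi|^p-\Lambda_0\le\Psi(\xi)\le\Lambda_0(1+|\xi|^q)$;*
3. *$D^2\Psi$ is bounded and uniformly positive definite.*

*Proof.* Put
$$\Phi_j(\xi):=\min_{\xi'}\{\bar F(\xi')+j|\xi-\xi'|^2\}+|\xi|^2/j,\qquad\Psi_j:=\rho_{1/j}*\Phi_j.$$
These functions are $p$-convex because $p\le2$. They converge locally uniformly to $\bar F$, and $2/j\le D^2\Psi_j\le2j+2/j$. The upper bound in (2) follows from $\Phi_j\le\bar F+|\xi|^2$, the normalization and (F3).

For large $j$, the convex function $\Psi_j^{1/p}$ is at most $1/4$ at the origin and at least $3/4$ on $\partial B_{\sqrt N}$. Hence $\Psi_j^{1/p}(\xi)\ge|\xi|/(2\sqrt N)$ for $|\xi|\geq\sqrt N$. ∎

We call such a $\Psi$ *regular*. No estimate below depends on the bounds in (3). A regular $\Psi$ satisfies
$$|\xi|^p+|D\Psi(\xi)|^{q'}\le C\big(1+D\Psi(\xi)\cdot\xi\big)\tag{2.6}$$
with a universal $C$, by the argument for (2.3). Convexity of $\Psi^{1/p}$ means that
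$$D^2\Psi\ge\frac{p-1}p\,\frac{D\Psi\otimes D\Psi}{\Psi}.\tag{2.7}$$

For $1\le\lambda\le3$ we define the norm
$$d_\lambda(h):=\max_{\Psi(\xi)\le\lambda}\xi\cdot h=\inf_{\tau>0}\big\{\tau\Psi^*(h/\tau)+\lambda\tau\big\}.\tag{2.8}$$
The equality follows from Young's inequality and the Lagrange multiplier rule. The norms increase with $\lambda$, and $d_\lambda\le C|\cdot|$ with a universal $C$.

## 3. Estimates for class $\mathtt S$

As in [SS25], it is convenient to use an auxiliary class that contains all the solutions under consideration. Here it is defined through energy identities.

**Definition 3.1.** A bounded function $u$ with $Du\in L^p_{\rm loc}(Q)$ belongs to $\mathtt S_\Lambda(Q)$ if there is a field $\mathbf a\in L^{q'}_{\rm loc}(Q)$ with $\mathbf a\cdot Du\in L^1_{\rm loc}(Q)$ such that
$$|Du|^p+|\mathbf a|^{q'}\le\Lambda(1+\mathbf a\cdot Du)\tag{3.1}$$
and
$$\int_Q-B(u)\,\partial_t\zeta+\mathbf a\cdot D\big(\zeta B'(u)\big)\,dz=0.\tag{3.2}$$
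Here $\zeta$ is any compactly supported Lipschitz function, and $B(s)$ is any of $s$, $\frac12(s-k)_+^2$, $\frac12(k-s)_+^2$ with $k\in\mathbb R$.

The class is invariant under addition of constants, under $u\mapsto-u$, and under $u\mapsto r^{-1}u(rx,r^2t)$. By (2.6), bounded smooth solutions of
$$\partial_tv=\operatorname{div}D\Psi(Dv)\tag{3.3}$$
with regular $\Psi$ belong to $\mathtt S_C$ with a universal $C$.

**Lemma 3.2.** *An $X$-solution of (1.2) belongs to $\mathtt S_C$ with $C=C(N,p,q,\Lambda)$.*

*Proof.* Take $\mathbf a=A(x/\varepsilon,Du)$, so that (3.1) is (2.3). For smooth $B$ and $\zeta$, test with $(\zeta B'(u^\delta))^\delta$. The time term equals $-\int B(u^\delta)\partial_t\zeta$, and the test function converges to $\zeta B'(u)$ in energy. This gives (3.2) for smooth $B$ and $\zeta$. The general case follows by approximation, since $Du=0$ a.e. on $\{u=k\}$. ∎

In the next three lemmas $M\ge1$, the constants $c,C$ depend only on $N,p,q,\Lambda,M$, and the exponents are universal.

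**Lemma 3.3.** *Let $u\in\mathtt S_\Lambda(Q_{2R})$ satisfy $\operatorname{osc}_{B_{2R}}u(\cdot,t)\le MR$ for a.e. $t$. Then*
$$R^{-1}\operatorname*{osc}_{Q_{2R}}u+\langle1+\mathbf a\cdot Du\rangle_{Q_{3R/2}}\le C.$$

*Proof.* We may take $R=1$. Let $\zeta\in C_0^\infty(B_2)$ be a cutoff equal to $1$ on $B_{3/2}$, and put $m(t):=\int u\zeta^q\,dx/\int\zeta^q\,dx$. By (3.2),
$$m'\int\zeta^q\,dx=-\int\mathbf a\cdot D\zeta^q\,dx,\qquad\frac d{dt}\,\frac12\int(u-m)^2\zeta^q\,dx=-\int\mathbf a\cdot D\big((u-m)\zeta^q\big)\,dx.$$
We have $|u-m|\le M$. Young's inequality and (3.1) give
$$qM\zeta^{q-1}|\mathbf a||D\zeta|\le\tfrac12\zeta^q(1+\mathbf a\cdot Du)+C.$$
The second identity therefore yields $\int_{Q_2}\zeta^q(1+\mathbf a\cdot Du)\le C$. The first then yields $\int|m'|\,dt\le C$. ∎

**Lemma 3.4.** *There is $\kappa_0$ with the following property. Let $\sigma,\delta\in(0,1]$, $u\in\mathtt S_\Lambda(Q_\sigma)$ and $u\le k+M$. If $|\{u>k\}\cap Q_\sigma|\le c(\sigma\delta)^{\kappa_0}$, then $u\le k+\delta$ a.e. in $Q_{\sigma/2}$.*

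*Proof.* We use De Giorgi's iteration. Set
$$k_j:=k+\delta(1-2^{-j}),\qquad\sigma_j:=\tfrac\sigma2(1+2^{-j}),\qquad y_j:=|\{u>k_j\}\cap Q_{\sigma_j}|.$$
Let $\zeta_j$ be a cutoff between $Q_{\sigma_{j+1}}$ and $Q_{\sigma_j}$, and put $f_j:=(u-k_j)_+\zeta_j^q$. Using (3.2), Young's inequality as above, and $(u-k_j)_+\le M$, we obtain
$$\operatorname*{ess\,sup}_t\int f_j^2\,dx+\int|Df_j|\,dz\le C(2^j\sigma^{-2})^qy_j.$$
The inequalities of Hölder and Sobolev give
$$\int f_j^{1+2/N}dz\le C\Big(\operatorname*{ess\,sup}_t\int f_j^2\,dx\Big)^{1/N}\int|Df_j|\,dz.$$
Hence
$$(2^{-j-1}\delta)^{1+2/N}y_{j+1}\le C(2^j\sigma^{-2})^{q(1+1/N)}y_j^{1+1/N}.$$
By the lemma on fast geometric convergence [DiB93, Chapter I, Lemma 4.1], $y_j\to0$ if $y_0\le c(\sigma\delta)^{\kappa_0}$. ∎

The next lemma takes the place of the missing Hölder estimate.

**Lemma 3.5.** *There is $\kappa\geq1$ with the following property. Let $u$ be as in Lemma 3.3, let $d\le M|\cdot|$ be a norm, and let $0<b\le R$. Suppose that $w$ is $(d,b)$-Lipschitz in $Q_{2R}$ and*
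$$\langle|u-w|\rangle_{Q_{2R}}\le cR(b/R)^\kappa.$$
*Then $u$ is $(d,4b)$-Lipschitz in $Q_R$.*

*Proof.* Take $R=1$. By Lemma 3.3, $\operatorname{osc}_{Q_2}u\le C$ and $\|\mathbf a\|_{L^{q'}(Q_{3/2})}\le C$. Set $\delta:=b/20$ and $s:=\delta/(2M)$. Let $m:=\rho_s*u$, with the convolution taken in space.

Since $\partial_tu=\operatorname{div}\mathbf a$, we have
$$|m(x,t)-m(x,t')|\le Cs^{-N-1}|t-t'|^{1/q}\quad\text{for }x\in B_1,\ |t|,|t'|<2.$$
Choose $\sigma=c_1b^{\kappa_1}\le s$ so that the right side is at most $\delta$ when $|t-t'|\le\sigma^2$.

Let $\tau:=\|u-w\|_{L^1(Q_2)}$. Call $t$ *good* if the two-point inequality holds for $w(\cdot,t)$ and $\|(u-w)(\cdot,t)\|_{L^1(B_2)}\le\sqrt\tau$. The other times have measure at most $\sqrt\tau$. For suitable $c$ and $\kappa$, we have $\sqrt\tau<\sigma^2$, and $|m-\rho_s*w|\le\delta$ on $B_1$ at almost every good time.

Fix $x_0,y_0\in B_1$ and $|t_0|<1$. For almost every good $t$ with $|t-t_0|<\sigma^2$, averaging the two-point inequality gives
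$$m(x_0,t_0)-m(y_0,t_0)\le d(x_0-y_0)+b+5\delta\tag{3.4}$$
and
$$|w(x,t)-m(x_0,t_0)|\le b+3\delta\quad\text{for a.e. }x\in B_\sigma(x_0).$$
Such times exist because $\sqrt\tau<\sigma^2$.

It follows that $|u-m(x_0,t_0)|\le b+4\delta$ in $Q_\sigma(x_0,t_0)$, except on a set of measure at most $C\sqrt\tau+\tau/\delta$. After adjusting $c$ and $\kappa$, Lemma 3.4 applies to $u$ and $-u$. It gives $|u-m(x_0,t_0)|\le b+5\delta$ a.e. in $Q_{\sigma/2}(x_0,t_0)$. The same holds at $y_0$. With (3.4) we obtain
$$u(x,t)-u(y,t)\le d(x-y)+3b+16\delta\le d(x-y)+4b$$
for a.e. $(x,y,t)$ near $(x_0,y_0,t_0)$. ∎

## 4. Weak solutions are close to homogenized solutions

In this section $u$ is an $X$-solution of (1.2) in $Q_4$ with $|u|\le M$. Constants depend on $N,p,q,\Lambda,M$, and $\nu$ denotes a universal exponent that may increase from line to line. We write $F_\varepsilon(\xi):=F(x/\varepsilon,\xi)$ and $\mathbf a:=A(x/\varepsilon,Du)$. By Lemma 3.3,
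$$\int_{Q_3}F_\varepsilon(Du)+|Du|^p+|\mathbf a|^{q'}\,dz\le C.\tag{4.1}$$

Let $\eta$ be small, with $\operatorname{diam}(\varepsilon Y)\le\eta$. Define the even kernels
$$\varrho_1:=\rho_\eta*\frac{\mathbf 1_{\varepsilon Y}}{|\varepsilon Y|},\qquad\varrho(x,t):=\varrho_1(x)\rho_\eta(t).$$
Put $\tilde u:=\varrho*u$ and $\mathcal D:=B_{5/2}\times(-6,6)$.

By (4.1), the spatial mollification of $u$ at radius $\delta$ is within $C\delta$ of $u$ in $L^1$, and its time derivative has $L^1$ norm at most $C/\delta$. Taking $\delta=|h|^{1/2}$ gives $\|u(\cdot+h)-u\|_{L^1(\mathcal D)}\le C|h|^{1/2}$ for small $h\in\mathbb R^{N+1}$. Consequently
$$\|u-\tilde u\|_{L^1(\mathcal D)}\le C\eta^{1/2},\qquad\|\partial_t\tilde u\|_{L^1(\mathcal D)}\le C\eta^{-1/2}.\tag{4.2}$$

**Lemma 4.1.** *In $\mathcal D$ we have $\bar F(D\tilde u)\le\varrho*F_\varepsilon(Du)+C\eta^{-\nu}\varepsilon^{1/q}$.*

*Proof.* We use only the bounds on $|u|$ and on $\int F_\varepsilon(Du)$. If $X=H$, we may therefore assume by approximation that $u$ is smooth.

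Fix $(x_0,t_0)\in\mathcal D$ and set
$$\vartheta:=\varrho_1(\cdot-x_0),\qquad U:=\int\rho_\eta(t_0-t)u(\cdot,t)\,dt,\qquad\xi:=D\tilde u(x_0,t_0)=\int\vartheta\,DU.$$
Then $|\xi|\le C/\eta$, so $V:=U-\xi\cdot(x-x_0)$ is bounded by $C$ on the support of $\vartheta$.

For compactly supported $f$, let $\Pi f:=|\varepsilon Y|\sum_{k\in\varepsilon L\mathbb Z^N}f(\cdot+k)$. Then $\langle\Pi f\rangle_{\varepsilon Y}=\int f$ and $\Pi\vartheta=1$. The periodic function $\phi:=\Pi(\vartheta V)$ satisfies
$$\xi+D\phi=G+E,\qquad G:=\Pi(\vartheta\,DU),\quad E:=\Pi(V\,D\vartheta).$$
By periodicity of $F$ and Jensen's inequality,
$$\langle F_\varepsilon(G)\rangle_{\varepsilon Y}\le\big(\varrho*F_\varepsilon(Du)\big)(x_0,t_0)\le C\eta^{-\nu}.$$

Next, $|E|\le C/\eta$ and $\langle E\rangle_{\varepsilon Y}=-\int\vartheta\,DV=0$. The Poincaré inequality gives
$$\langle|E|\rangle_{\varepsilon Y}\le C\varepsilon\int|D(V\,D\vartheta)|\le C\varepsilon\eta^{-\nu},$$
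and hence $\langle|E|^q\rangle_{\varepsilon Y}\le C\varepsilon\eta^{-\nu}$.

By convexity, $F_\varepsilon(G+E)\le F_\varepsilon(G)+|A(x/\varepsilon,G+E)|\,|E|$. By (2.1)–(2.3),
$$|A(x/\varepsilon,G+E)|^{q'}\le C\big(1+F_\varepsilon(G)+|E|^q\big).$$
The claim follows from Hölder's inequality, because $\varepsilon^{-1}\phi(\varepsilon\,\cdot)$ is admissible in (2.4). ∎

**Lemma 4.2.** *There are a universal $\alpha\in(0,1)$ and a constant $c>0$ such that the following holds for $\varepsilon\le c$. If $\Psi$ is regular and $|\Psi-\bar F|\le\varepsilon$ on $B_{1/\varepsilon}$, then (3.3) has a smooth solution $v$ in $Q_2$ with*
$$|v|\le M,\qquad\|u-v\|_{L^1(Q_2)}\le C\varepsilon^\alpha.$$

*Proof.* We take $\eta$ to be a small universal power of $\varepsilon$, chosen so that all the terms $\eta^{-\nu}\varepsilon^{1/q}$ and $\eta^{-\nu}\varepsilon^{1/4}$ below are at most $\eta$.

**Step 1: The function $v$.** Let $v$ solve (3.3) in $B_2\times(-4,6)$ with $v=\tilde u$ on the parabolic boundary. This equation is uniformly parabolic with a smooth nonlinearity. Its weak solution exists, is smooth in the interior, and satisfies $|v|\le M$; see [LSU68].

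Extend $v$ by $\tilde u$ to $\mathcal D$, and put $w:=v-\tilde u$. Testing (3.3) with $w$ and using convexity, we get
$$\int_{\mathcal D}\Psi(Dv)\le\int_{\mathcal D}\Psi(D\tilde u)+2M\|\partial_t\tilde u\|_{L^1(\mathcal D)}.$$
Since $|D\tilde u|\le C/\eta<1/\varepsilon$, Lemma 4.1, (4.1) and (4.2) yield
$$\int_{\mathcal D}\Psi(Dv)+|Dv|\,dz\le C\eta^{-1/2}.\tag{4.3}$$

Fix $\zeta(x,t):=\zeta_0(x)\omega(t)\geq0$. Here $\zeta_0\in C_0^\infty(B_{9/4})$ equals $1$ on $B_2$. The function $\omega\in C_0^\infty(-5,5)$ is nonincreasing on $[-4,5)$ and satisfies $\omega'=-1$ on $[-4,4]$. As $|\varrho*\zeta-\zeta|\le C\eta$, Lemma 4.1 gives
$$\int\zeta\,\Psi(D\tilde u)\le\int\zeta\,F_\varepsilon(Du)+C\eta.\tag{4.4}$$

**Step 2: Correctors.** Put $\tilde v:=\varrho*v$. Let $\{\chi_i\}$ be a smooth partition of unity on the support of $\zeta$, subordinate to space-time cubes of side $\varepsilon^{1/2}$ with bounded overlap, and with first derivatives bounded by $C\varepsilon^{-1/2}$. Let $\xi_i$ be the value of $D\tilde v$ at the centre of the $i$-th cube. Then $|\xi_i|\le C/\eta$, and $|D\tilde v-\xi_i|\le C\eta^{-2}\varepsilon^{1/2}$ on that cube.

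Take a function of mean zero that attains (2.4) for $\xi_i$ up to an error $\varepsilon$. By the inequalities of Poincaré and Chebyshev, its absolute value exceeds $\varepsilon^{-1/4}$ on a fraction at most $C\eta^{-\nu}\varepsilon^{1/4}$ of $Y$. Its truncation $\phi_i$ at the levels $\pm\varepsilon^{-1/4}$ therefore satisfies
$$\langle F(\cdot,\xi_i+D\phi_i)\rangle_Y\le\bar F(\xi_i)+C\eta^{-\nu}\varepsilon^{1/4}.$$
Define
$$\phi:=\varepsilon\sum_i\chi_i\,\phi_i(x/\varepsilon),\qquad\Xi:=\sum_i\chi_i\big(\xi_i+D\phi_i(x/\varepsilon)\big).$$

By convexity, $F_\varepsilon(\Xi)\le\sum_i\chi_iF_\varepsilon(\xi_i+D\phi_i(x/\varepsilon))$. At each time, $\zeta\chi_i$ oscillates by at most $C\varepsilon^{1/2}$ on a period cell. Summing over the cells, and using that $\bar F$ is $C\eta^{-\nu}$-Lipschitz on $B_{C/\eta}$, we find
$$\int\zeta\,F_\varepsilon(\Xi)\le\int\zeta\,\bar F(D\tilde v)+C\eta^{-\nu}\varepsilon^{1/4}.$$
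Now replace $\bar F$ by $\Psi$, and apply Jensen's inequality and (4.3). This gives
$$\int\zeta\,F_\varepsilon(\Xi)\le\int\zeta\,\Psi(Dv)+C\eta^{1/2}.\tag{4.5}$$

**Step 3: Comparison.** We use (3.2) with $B(s)=s^2/2$, test (1.2) with $\varrho*(\zeta v)$ and with $\zeta\phi$, and test (3.3) with $\zeta w=\omega w$. This gives the four identities
$$\begin{aligned}
-\tfrac12\int u^2\partial_t\zeta+\int\mathbf a\cdot D(\zeta u)&=0,\\
\int\zeta v\,\partial_t\tilde u+\int\mathbf a\cdot D\big(\varrho*(\zeta v)\big)&=0,\\
-\int u\,\partial_t(\zeta\phi)+\int\mathbf a\cdot D(\zeta\phi)&=0,\\
\int\zeta w\,\partial_t\tilde u-\tfrac12\int\omega'w^2+\int\zeta\,D\Psi(Dv)\cdot Dw&=0.
\end{aligned}$$
Add the first and the last, and subtract the other two:
$$\begin{aligned}
&-\tfrac12\int\omega'w^2+\int\zeta\,\mathbf a\cdot(Du-\Xi)+\int\zeta\,D\Psi(Dv)\cdot(Dv-D\tilde u)\\
&\qquad=\tfrac12\int(u^2-\tilde u^2)\partial_t\zeta-\int u\,\partial_t(\zeta\phi)-\int\mathbf a\cdot(E_1+E_2),
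\end{aligned}\tag{4.6}$$
where
$$E_1:=uD\zeta+\zeta D\tilde v-D\big(\varrho*(\zeta v)\big),\qquad E_2:=\zeta(\Xi-D\tilde v)-D(\zeta\phi).$$

By convexity, the second and third terms on the left of (4.6) add up to at least
$$\int\zeta\big(F_\varepsilon(Du)-F_\varepsilon(\Xi)+\Psi(Dv)-\Psi(D\tilde u)\big).$$
By (4.4) and (4.5), this is at least $-C\eta^{1/2}$.

The first term on the right of (4.6) is at most $C\eta^{1/2}$ by (4.2). The terms containing $D\phi_i$ cancel in $E_2$, so
$$|E_2|+|\partial_t(\zeta\phi)|\le C\eta^{-2}\varepsilon^{1/4}\le C\eta.$$

It remains to estimate $E_1$. The formula
$$E_1(z)=u(z)D\zeta(z)+\int D\varrho(z-z')\big(\zeta(z)-\zeta(z')\big)v(z')\,dz'$$
shows that $|E_1|\le C$. Since $vD\zeta=\tilde uD\zeta$, we also have
$$E_1=\big[uD\zeta-\varrho*(\tilde uD\zeta)\big]+\big[\zeta\,(\varrho*Dv)-\varrho*(\zeta Dv)\big].$$
The first bracket has $L^1$ norm at most $C\eta^{1/2}$ by (4.2). The second has $L^1$ norm at most $C\eta\|Dv\|_{L^1(\mathcal D)}\le C\eta^{1/2}$. Thus $\|E_1\|_{L^q}\le C\eta^{1/(2q)}$.

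Finally, $\omega'\le0$ wherever $w\neq0$. So (4.6) and (4.1) give $\int_{Q_2}w^2\le C\eta^{1/(2q)}$. Together with (4.2), this proves the lemma. ∎

## 5. The Ishii–Lions method

The next lemma starts from a Lipschitz bound with an additive error. It removes most of the error, outside a very small set, at the cost of a slight increase of the slope. All constants in this section are universal.

**Lemma 5.1.** *Let $\Psi$ be regular, $1\le\lambda\le2$, and let $K$ be larger than a universal constant. Let $v$ be a smooth solution of (3.3) near $\overline Q_K$ that is $(d_\lambda,4)$-Lipschitz in $Q_K$. Put $\lambda':=\lambda+8K^{-1/4}$. Then there is a $(d_{\lambda'},0)$-Lipschitz function $g\le v$ in $Q_K$ such that*
$$\int_{Q_{K/2}}(v-g-k)_+\,dz\le CK^{N+2}e^{-ck\sqrt K}\quad\text{for all }k>0.$$

*Proof.* **Step 1: The modulus.** Set $\theta:=K^{-1/4}\le1/8$ and
$$\psi(\tau):=\lambda\tau+8(1-e^{-\theta\tau}),\qquad\Gamma(h):=\inf_{\tau>0}\big\{\tau\Psi^*(h/\tau)+\psi(\tau)\big\}.$$
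By (2.8), $\Gamma\geq d_\lambda$, and $\Gamma(0)=0$. The function $(h,\tau)\mapsto\tau\Psi^*(h/\tau)$ is subadditive, and $\psi'\le\lambda'$. Hence $\Gamma(h+h')\le\Gamma(h)+d_{\lambda'}(h')$.

Define the inf-convolution
$$g(x,t):=\min_{y\in\overline B_K}\{v(y,t)+\Gamma(x-y)\}.$$
It is Lipschitz in $(x,t)$, it is $(d_{\lambda'},0)$-Lipschitz, and $0\le v-g\le4$.

**Step 2: The minimizers.** Let $(x,t)$ lie in the open set $\mathcal O:=\{g<v\}\cap Q_{3K/4}$. Let $y$ be a minimizer and put $h:=x-y$. Then $h\ne0$. Since $\Psi^*$ is superlinear and $\Psi^*\geq-\Psi(0)>-\lambda$, the infimum defining $\Gamma(h)$ is attained at some $\tau\in(0,\infty)$. We have
$$d_\lambda(h)+8(1-e^{-\theta\tau})\le\Gamma(h)<v(x,t)-v(y,t)\le d_\lambda(h)+4.$$
Thus $e^{-\theta\tau}>1/2$, and so
$$\tau<1/\theta,\qquad\psi''(\tau)\le-4\theta^2.\tag{5.1}$$

Put $\mathbf f:=h/\tau$ and $\xi:=D\Psi^*(\mathbf f)$, so that $\mathbf f=D\Psi(\xi)$. Stationarity in $\tau$ reads
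$$\Psi(\xi)=\psi'(\tau)\in[1,3].\tag{5.2}$$
Therefore $|\xi|+|\mathbf f|\le C$, and $|h|\le C\tau\le CK^{1/4}<K/4$. In particular, $y$ is an interior point of $B_K$.

We also have $(v-g)(x,t)\le\|Dv\|_\infty|h|\le C\|Dv\|_\infty\tau$. So $\tau$ is locally bounded away from zero in $\mathcal O$. Since $D^2\Psi^*$ is bounded, $g$ is locally semiconcave in $x$ in $\mathcal O$.

**Step 3: $g$ is a strict supersolution.** Suppose that, at $(x,t)\in\mathcal O$, the function $g$ is differentiable in time and twice differentiable in space. For all $(x',y',t',\tau')$ near $(x,y,t,\tau)$,
$$g(x',t')\le v(y',t')+\tau'\Psi^*\Big(\frac{x'-y'}{\tau'}\Big)+\psi(\tau'),$$
with equality at $(x,y,t,\tau)$. The first order conditions are
$$\partial_tg(x,t)=\partial_tv(y,t),\qquad Dg(x,t)=Dv(y,t)=\xi.$$

Let $Z:=D^2v(y,t)-D^2g(x,t)$. Translating $x$ and $y$ together shows that $Z\ge0$. Next take
$$x'=x+s\mathbf f,\qquad y'=y-s\mathbf f,\qquad\tau'=\tau+2s.$$
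Then $(x'-y')/\tau'=\mathbf f$, so the term with $\Psi^*$ is affine in $s$. The second order condition and (5.1) give
$$Z\mathbf f\cdot\mathbf f\ge-4\psi''(\tau)\geq16\theta^2.$$

By (2.7) and (5.2), $D^2\Psi(\xi)\geq\frac{p-1}{3p}\,\mathbf f\otimes\mathbf f$. Using the equation for $v$ at $(y,t)$ and $Z\geq0$, we conclude that
$$\partial_tg-\operatorname{tr}\big(D^2\Psi(Dg)D^2g\big)=\operatorname{tr}\big(D^2\Psi(\xi)Z\big)\ge c\theta^2\quad\text{at }(x,t).$$

By the theorems of Rademacher and Alexandrov, for a.e. $t$ this holds at a.e. point of the corresponding slice of $\mathcal O$. Fix such a $t$, and let $g_j$ be spatial mollifications of $g(\cdot,t)$. Then $(Dg_j,D^2g_j)\to(Dg,D^2g)$ a.e. in the slice [EG15]. By semiconcavity, $\operatorname{tr}(D^2\Psi(Dg_j)D^2g_j)$ is locally bounded above, uniformly in $j$. Integration by parts and Fatou's lemma now give
$$\int\varphi\,\partial_tg+D\Psi(Dg)\cdot D\varphi\,dz\ge c\theta^2\int\varphi\,dz\tag{5.3}$$
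for every Lipschitz $\varphi\geq0$ with compact support in $\mathcal O$.

**Step 4: Localization.** Define
$$\ell(x,t):=\frac{20}K\Big(|x|-\frac K2\Big)_++\frac{20}{K^2}\Big(|t|-\frac{K^2}4\Big)_+,\qquad\varphi_k:=(v-g-\ell-k)_+.$$
We have $\ell=0$ in $Q_{K/2}$ and $\ell\ge5$ outside $Q_{3K/4}$. Hence $\varphi_k$ has compact support in $\mathcal O$ for $k>0$.

Put $\Delta:=D\Psi(Dv)-D\Psi(Dg)$. Test (3.3) with $\varphi_k$ and subtract (5.3). Since $\int\varphi_k\partial_t\varphi_k=0$, we get
$$c\theta^2\int\varphi_k\le-\int\varphi_k\,\partial_t\ell-\int_{\{\varphi_k>0\}}\Delta\cdot(Dv-Dg-D\ell).\tag{5.4}$$

Let $T:=\Delta\cdot(Dv-Dg)$, which is nonnegative by convexity. As $|Dg|\le C$, inequality (2.6) implies
$$T\ge c\big(|Dv|^p+|D\Psi(Dv)|^{q'}\big)-C,$$
and hence $|\Delta|\le T+C$. Since $|D\ell|\le20/K\le1$,
$$\Delta\cdot(Dv-Dg-D\ell)\geq T-|D\ell|(T+C)\ge-C/K.$$
Also $\varphi_k\le4$ and $|\partial_t\ell|\le20/K^2$.

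Let $I(k):=\int\varphi_k\,dz$. Then (5.4) becomes
$$\theta^2I(k)\le\frac CK|\{\varphi_k>0\}|=-\frac CKI'(k)\quad\text{for a.e. }k>0.$$
Since $\theta^2K=\sqrt K$ and $I\le4|Q_K|$, integration in $k$ proves the lemma. ∎

## 6. Iteration and completion of Theorem 1.1

**Lemma 6.1.** *There are universal constants $K_*\geq8^4$ and $\beta>0$, and a constant $\varepsilon_*=\varepsilon_*(N,p,q,\Lambda)>0$, with the following property. Let*
$$\varepsilon\le\varepsilon_*,\qquad K_*\le K\le\varepsilon^{-\beta},\qquad1\le\lambda\le2,$$
*and let $\Psi$ be regular with $|\Psi-\bar F|\le\varepsilon^2$ on $B_{\varepsilon^{-2}}$. If an $X$-solution $u$ of (1.2) is $(d_\lambda,1)$-Lipschitz in $Q_{32K}$, then it is $(d_{\lambda'},\frac1{64})$-Lipschitz in $Q_K$, where $\lambda':=\lambda+8K^{-1/4}$.*

*Proof.* Take $\beta:=\alpha/(2\kappa)$, with $\alpha$ from Lemma 4.2 and $\kappa$ from Lemma 3.5. Constants $C_1$ may depend on $\Lambda$.

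Lemma 3.3 gives $\operatorname{osc}_{Q_{32K}}u\le C_1K$. Subtract a constant and rescale by $8K$. The new period parameter $\varepsilon/(8K)$ lies in $[\varepsilon^2,\varepsilon]$ if $\varepsilon_*$ is small. By Lemma 4.2, there is a smooth solution $v$ of (3.3) in $Q_{16K}$ with $\operatorname{osc}v\le C_1K$ and
$$\langle|u-v|\rangle_{Q_{16K}}\le C_1K\varepsilon^\alpha\le C_1\varepsilon_*^{\alpha/2}K^{1-\kappa}.\tag{6.1}$$
We now use Lemma 3.5 three times.

First, apply it to $v$, with $u$ as the comparison function. By (6.1), if $\varepsilon_*$ is small, $v$ is $(d_\lambda,4)$-Lipschitz in $Q_{8K}$.

Second, let $g$ be given by Lemma 5.1 in $Q_{8K}$, and put $w:=\min\{v,g+2^{-10}\}$. Since $g\le w\le g+2^{-10}$, the function $w$ is $(d_{\lambda'},2^{-10})$-Lipschitz. Moreover,
$$\langle|v-w|\rangle_{Q_{4K}}\le Ce^{-c\sqrt K}.$$
We know that $v\in\mathtt S_C$, and by the first application its spatial oscillation in $Q_{4K}$ is at most $CK$. All these constants are universal. So for $K\geq K_*$, with $K_*$ universal, Lemma 3.5 shows that $v$ is $(d_{\lambda'},2^{-8})$-Lipschitz in $Q_{2K}$.

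Third, apply Lemma 3.5 to $u$, with $v$ as the comparison function. By (6.1), after decreasing $\varepsilon_*$, the function $u$ is $(d_{\lambda'},2^{-6})$-Lipschitz in $Q_K$. ∎

The normalization below changes $\Lambda$ by an amount that depends on $K_*$. This causes no circularity, because $K_*$ does not depend on $\Lambda$.

*Proof of Theorem 1.1.* **Step 1: Normalization.** Fix $z_0=(x_0,t_0)\in Q_{1/2}$ and $M\ge\max\{1,\operatorname{osc}_{Q_1}u\}$. Choose a universal $K_0\ge K_*$ such that
$$8\sum_{j\ge0}(2^jK_0)^{-1/4}\le\tfrac12.$$

For $\mu\geq\Lambda$, the set $\mathcal K:=\{\bar F\le\mu\}$ is a symmetric convex body. By John's theorem there is a symmetric positive definite matrix $P$ with $B_1\subset P\mathcal K\subset\overline B_{\sqrt N}$. By (2.5),
$$\|P\|\le\sqrt N(\Lambda/\mu)^{1/q},\qquad\|P^{-1}\|\le(2^q\Lambda\mu)^{1/p}.\tag{6.2}$$
We can therefore fix $\mu=\mu(N,p,q,\Lambda,M)$ so large that
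$$\hat u(x,t):=u(x_0+Px,\,t_0+t/\mu)$$
is defined in $Q_{32K_0M}$.

The function $\hat u$ is an $X$-solution of (1.2) for the integrand
$$\hat F(y,\xi):=\mu^{-1}F(x_0/\varepsilon+Py,\,P^{-1}\xi).$$
By (6.2), $\hat F$ satisfies (F1)–(F3) with a constant $\hat\Lambda=\hat\Lambda(N,p,q,\Lambda,M)$. Its effective integrand is $\Phi(\xi):=\mu^{-1}\bar F(P^{-1}\xi)$, which is normalized.

**Step 2: Iteration.** Choose $\bar\varepsilon\le\varepsilon_*(N,p,q,\hat\Lambda)$ so small that
$$\bar\varepsilon^{-\beta}\ge K_0,\qquad8\sum_{i\geq0}(64^{-i}\bar\varepsilon)^{\beta/4}\le\tfrac12.$$
Suppose first that $\varepsilon\le M\bar\varepsilon$. Set
$$r_j:=64^{-j}M,\qquad\varepsilon_j:=\varepsilon/r_j,\qquad K_j:=\min\{2^jK_0,\varepsilon_j^{-\beta}\},$$
and let $J$ be the last index with $\varepsilon_J\le\bar\varepsilon$. Put $\lambda_0:=1$ and $\lambda_{j+1}:=\lambda_j+8K_j^{-1/4}$. Our choices ensure that $\lambda_j\le2$ and $K_j\geq K_*$ for $j\le J$. By Lemma 2.2, there is a regular $\Psi$ with $|\Psi-\Phi|\le\varepsilon_0^2$ on $B_{\varepsilon_0^{-2}}$.

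We claim that
$$\hat u\text{ is }(d_{\lambda_j},r_j)\text{-Lipschitz in }Q_{32K_jr_j}\quad\text{for }0\le j\le J.\tag{6.3}$$
For $j=0$ this holds because $\operatorname{osc}\hat u\le M$. Assume it for some $j<J$. Apply Lemma 6.1 to $r_j^{-1}\hat u(r_jx,r_j^2t)$, whose period parameter is $\varepsilon_j$. It shows that $\hat u$ is $(d_{\lambda_{j+1}},r_{j+1})$-Lipschitz in $Q_{K_jr_j}$. Since $K_{j+1}\le2K_j$, we have $32K_{j+1}r_{j+1}\le K_jr_j$. This proves (6.3).

**Step 3: Conclusion.** By (6.3) and Lemma 3.3, $\operatorname{osc}_{Q_{2r_j}}\hat u\le Cr_j$ for $j\le J$. Also $r_J\le64\varepsilon/\bar\varepsilon$. Returning to $u$ by means of (6.2), we obtain
$$\operatorname*{osc}_{Q_r(z_0)}u\le Cr\quad\text{for }\varepsilon\le r\le\tfrac12.$$
If $\varepsilon>M\bar\varepsilon$, this inequality is immediate with $C=1/\bar\varepsilon$. The energy bound follows from Lemma 3.3 and $F\le A\cdot\xi$. ∎

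*Proof of Corollary 1.2.* We use the following case of [SS25, Theorem 1.1]. If $1<p\le q<p+1$ and the coefficient is Lipschitz and independent of time, then a bounded continuous weak solution in $B_1\times(-1,0)$ is Lipschitz in space in $B_{1/2}\times(-\frac12,0)$. The constant depends only on $N,p,q$, the $W^{1,\infty}$ norm of the coefficient and the oscillation of the solution.

For $(x_0,t_0)\in Q_{1/2}$, apply this to $\varepsilon^{-1}u(x_0+\varepsilon x,t_0+\varepsilon^2t)$. Its coefficient is a translate of $a$, and its oscillation in $Q_1$ is bounded by Theorem 1.1. The rescaling does not change the size of the gradient. ∎

*Proof of Corollary 1.3.* When $F$ does not depend on $y$, Jensen's inequality shows that the space-time mollifications of $u$ converge to $u$ in energy. So $u$ is an $H$-solution of (1.2) for every $\varepsilon>0$. Rescale an interior cylinder to $Q_1$, apply Theorem 1.1 and let $\varepsilon\to0$. For (1.3), take $F(\xi)=\sum_i|\xi_i|^{p_i}/p_i$. ∎

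## References

[AL87] M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. *Comm. Pure Appl. Math.* 40 (1987).

[AS16] S. N. Armstrong and C. K. Smart. Quantitative stochastic homogenization of convex integral functionals. *Ann. Sci. Éc. Norm. Supér.* 49 (2016).

[BB20] P. Bousquet and L. Brasco. Lipschitz regularity for orthotropic functionals with nonstandard growth conditions. *Rev. Mat. Iberoam.* 36 (2020).

[BBLV23] P. Bousquet, L. Brasco, C. Leone and A. Verde. Gradient estimates for an orthotropic nonlinear diffusion equation. *Adv. Calc. Var.* 16 (2023).

[BK25] S.-S. Byun and H. Kim. Lipschitz regularity for anisotropic fully nonlinear equations with nonstandard growth. arXiv:2507.05712.

[CG23] N. Clozeau and A. Gloria. Quantitative nonlinear homogenization: control of oscillations. *Arch. Ration. Mech. Anal.* 247 (2023).

[CM15] M. Colombo and G. Mingione. Bounded minimisers of double phase variational integrals. *Arch. Ration. Mech. Anal.* 218 (2015).

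[CMV23] S. Ciani, S. Mosconi and V. Vespri. Parabolic Harnack estimates for anisotropic slow diffusion. *J. Anal. Math.* 149 (2023).

[DiB93] E. DiBenedetto. *Degenerate Parabolic Equations.* Springer, 1993.

[EG15] L. C. Evans and R. F. Gariepy. *Measure Theory and Fine Properties of Functions.* Revised edition, CRC Press, 2015.

[ELM04] L. Esposito, F. Leonetti and G. Mingione. Sharp regularity for functionals with $(p,q)$ growth. *J. Differential Equations* 204 (2004).

[Gia87] M. Giaquinta. Growth conditions and regularity, a counterexample. *Manuscripta Math.* 59 (1987).

[GS15] J. Geng and Z. Shen. Uniform regularity estimates in parabolic homogenization. *Indiana Univ. Math. J.* 64 (2015).

[IL90] H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. *J. Differential Equations* 83 (1990).

[JJ12] V. Julin and P. Juutinen. A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation. *Comm. Partial Differential Equations* 37 (2012).

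[JKO94] V. V. Jikov, S. M. Kozlov and O. A. Oleinik. *Homogenization of Differential Operators and Integral Functionals.* Springer, 1994.

[KMS25] W. Kim, K. Moring and L. Särkiö. Hölder regularity for degenerate parabolic double-phase equations. *J. Differential Equations* (2025), 113231.

[KS25] L. Koch and M. Schäffner. Regularity for monotone operators and applications to homogenization of $p$-Laplace type equations. arXiv:2504.18401.

[Kuz76] N. N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. *USSR Comput. Math. Math. Phys.* 16 (1976).

[LSU68] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. *Linear and Quasi-linear Equations of Parabolic Type.* American Mathematical Society, 1968.

[SS25] A. Sen and J. Siltakoski. Lipschitz regularity for parabolic double phase equations with gradient nonlinearity. arXiv preprint, August 2025.

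[WXZ19] L. Wang, Q. Xu and P. Zhao. Convergence rates on periodic homogenization of $p$-Laplace type equations. arXiv:1812.04837.

[Zhi86] V. V. Zhikov. Averaging of functionals of the calculus of variations and elasticity theory. *Izv. Akad. Nauk SSSR Ser. Mat.* 50 (1986).

[Zhi95] V. V. Zhikov. On Lavrentiev's phenomenon. *Russian J. Math. Phys.* 3 (1995).
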